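\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{results}{Main Results}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\operatorname{\textbf{E}}}
\newcommand{\expect}[1]{\E \left[ #1 \right]}
\newcommand{\condexpect}[2]{\E \left[ \left. #1 \, \right| #2 \right]}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\rt}{\varsigma}

\begin{document}

\title{Diffusions of Multiplicative Cascades \\ without Stochastic Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A multiplicative cascade turns a measure on the boundary of a tree into a random measure by means of i.i.d.\ vertex weights. Alberts and Rifkind let the logarithms of the weights evolve with independent increments. They showed that the cascade is then a measure-valued martingale and Markov process, and that for Brownian weights its optimal H\"older exponent in the Wasserstein distance is $1/2$. We give a short proof of their theorem under the same hypotheses. The finite level cascades converge exponentially fast, uniformly in time, while their H\"older constants grow more slowly than any exponential. Comparing the two rates proves H\"older continuity path by path. The Markov property follows from one conditional expectation. Optimality of the exponent follows by conditioning on all weights but one, which also rules out the exponent $1/2$ itself.
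\end{abstract}

\section{Introduction \label{sec:intro}}

Multiplicative cascades are random measures built by multiplying independent weights along the branches of a tree. Let $\mt$ be the rooted binary tree, $\partial \mt$ its set of rays $\xi = (\xi_0, \xi_1, \ldots)$, and $\Gamma$ a finite, non-zero measure on $\partial \mt$. Given i.i.d.\ positive weights $\{W(v)\}_{v \in \mt}$ of mean one, set
\begin{align}\label{eq:cascade}
d\Gamma_W^{(n)}(\xi) := \prod_{i=1}^n W(\xi_i) \, d\Gamma(\xi), \qquad \mathcal{C}(\Gamma; W) := \lim_{n \to \infty} \Gamma_W^{(n)},
\end{align}
with the limit taken weakly. Kahane and Peyri\`ere \cite{KP76} determined when the limit is non-zero for uniform $\Gamma$. General initial measures are treated in \cite{F02, BJ20}.

Alberts and Rifkind \cite{AR14} attached to each vertex an independent copy of a positive process $t \mapsto W_t$, and studied the measures $\Gamma_t^{(n)} := \Gamma_{W_t}^{(n)}$ and $\Gamma_t := \mathcal{C}(\Gamma; W_t)$ as functions of time. Our purpose is to give a simpler proof of their main theorem, which we state as follows. Write $\tilde{\Gamma}_t$ for $\Gamma_t$ divided by its total mass, and $d_W$ for the Wasserstein distance.

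\begin{results}
Let $\log W_t$, $0 \leq t \leq T$, have independent increments, with $W_0 = 1$ and $\expect{W_t} = 1$. Suppose that $\expect{W_T^{1+\delta}} < \infty$ for some $\delta > 0$ and that $\Gamma$ is $W_T$-regular (Definition \ref{defn:regular}). Then the following hold.
\begin{enumerate}[(i)]
\item Almost surely, $\Gamma_t = \lim_n \Gamma_t^{(n)}$ exists and is non-zero for all $t \in [0,T]$.
\item If $s, t \geq 0$ and $t + s \leq T$, then $\Gamma_{t+s} = \mathcal{C}(\Gamma_t; W_{t+s}/W_t)$ almost surely.
\item The process $\Gamma_t$ is a martingale in its own filtration.
\item If the weights are continuous, then $t \mapsto \Gamma_t$ is almost surely weakly continuous.
\item Let $\log W_t$ be Gaussian, with variance $V(t)$. For every $\alpha \in (0, 1/2)$ there is an almost surely finite $C$ such that
\begin{align*}
d_W(\tilde{\Gamma}_s, \tilde{\Gamma}_t) \leq C \, |V(t) - V(s)|^{\alpha} \quad \textrm{for all } s, t \in [0,T].
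\end{align*}
If $V(a) < V(b)$, then almost surely $\tilde{\Gamma}_t$ is not $\alpha$-H\"older on $[a,b]$ for any $\alpha > 1/2$. In the Brownian case $V(t) = t$, almost surely $\tilde{\Gamma}_t$ is $\alpha$-H\"older for every $\alpha < 1/2$ and is $1/2$-H\"older on no interval.
\end{enumerate}
\end{results}

The Gaussian statement is proved in \cite{AR14} for $V(t) = t$ and $\alpha \neq 1/2$. For other Gaussian weights time has to be measured by $V$ (see Remark \ref{remark:clock}), and this costs us no extra work.

The only earlier proof of the full theorem that we know is the one in \cite{AR14}, and most of its length goes into part (v). It derives an infinite-dimensional stochastic differential equation for $\Gamma_t$, stops the process so as to bound the masses of all vertices at once, applies the Burkholder-Davis-Gundy and Kolmogorov-Chentsov inequalities at each vertex, and assembles the estimates through an explicit coupling. Optimality comes from It\^o's formula and the Dubins-Schwarz theorem.

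We need none of these steps. The density of $\Gamma_t^{(n)}$ is a product of only $n$ weights, and the largest H\"older constant among the Brownian motions of the first $n$ generations is subexponential in $n$. Combined with the exponential convergence that is needed for (i) anyway, this gives an $r < 1$ such that in the Brownian case
\begin{align*}
d_W(\tilde{\Gamma}_s, \tilde{\Gamma}_t) \leq C \left( r^n + \kappa^n |t-s|^{\beta} \right) \quad \textrm{for all } n, s, t,
\end{align*}
where $\kappa > 1$ and $\beta < 1/2$ are arbitrary and $C = C(\kappa, \beta)$ is random. It remains to choose $n$ with $r^n \approx |t-s|$. For optimality, we observe that the logarithm of the ratio of two vertex masses is a Brownian motion plus an independent process, and adding an independent process cannot make Brownian motion smoother. Part (ii) is shortened as well. The approximations to $\mathcal{C}(\Gamma_t; W_{t+s}/W_t)$ are conditional expectations of $\Gamma_{t+s}$, so the further moment estimates used for it in \cite{AR14} can be dropped.

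Several ingredients are borrowed. The moment bound of Lemma \ref{lemma:rate} is the one that \cite{AR14} takes from Fan \cite{F02}, and we include its short proof. Summing such bounds to get uniform convergence is familiar from \cite{Big92, BJM10}, and the use of Doob's inequality in the time variable is from \cite{AR14}. Our proof of (i), (iii) and (iv) is thus theirs, run in a norm that controls $d_W$. That norm comes from the formula for the Wasserstein distance on a tree \cite{EM12, K15}. As recorded in \cite{AR14}, the composition rule (ii) at fixed times goes back to Waymire and Williams \cite{WW95}. Identifying a limit by conditioning on part of the noise is a standard device for multiplicative chaos; see for instance \cite{Ber17}. Finally, deducing smoothness from a rate of approximation is the classical idea behind Bernstein's inverse theorems in approximation theory.

Section \ref{sec:background} fixes notation and proves the moment bound. Section \ref{sec:process} proves (i)--(iv), and Section \ref{sec:holder} proves (v). We do not revisit the auxiliary results or the applications of \cite{AR14}.

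\section{Background and Notation \label{sec:background}}

Our notation follows \cite{AR14}. The root of $\mt$ is $\rt$. A vertex $v$ has generation $|v|$ and parent $v_p$. The subtree rooted at $v$ is $\mt(v)$, and $\partial \mt(v)$ is the set of rays through $v$. Two distinct rays whose last common vertex is $v$ are at distance $d(\xi, \eta) = 2^{-|v|}$. The value of $C$ may change from line to line.

\subsection{A Norm on Measures}

For a finite signed measure $\nu$ on $\partial \mt$ write $\nu(v) := \nu(\partial \mt(v))$. Positive measures correspond in this way to non-negative functions on $\mt$ whose value at each vertex is the sum of the values at its children. Their weak convergence is convergence at every vertex. We use the weighted $\ell^1$ norm
\begin{align*}
\| \nu \| := \sum_{v \in \mt} 2^{-|v|} |\nu(v)|.
\end{align*}
The positive measures (zero included) are complete in this norm, and for them norm convergence implies weak convergence. Summing one generation at a time gives
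\begin{align}\label{eq:tv}
\| \nu \| \leq 2 |\nu|(\partial \mt),
\end{align}
where $|\nu|$ is the total variation measure.

\subsection{The Effect of One Generation of Weights}

Let $W$ be a positive random variable of mean one, and let $X(\xi_n) := \prod_{i=1}^n W(\xi_i)$ be the density in \eqref{eq:cascade}.

\begin{definition}\label{defn:regular}
The \textit{pressure} of $\Gamma$ is the convex function
\begin{align*}
\lambda_{\Gamma}(h) := \limsup_{n \to \infty} \frac{1}{n} \log \sum_{|v|=n} \Gamma(v)^h, \qquad h > 0.
\end{align*}
The measure $\Gamma$ is \textit{$W$-regular} if $\expect{W \log W} + \lambda_{\Gamma}'(1+) < 0$.
\end{definition}

\begin{lemma}\label{lemma:rate}
Suppose that $\expect{W^{1+\delta}} < \infty$ for some $\delta > 0$ and that $\Gamma$ is $W$-regular. Then there are $h \in (1,2]$, $\rho \in (0,1)$ and $C < \infty$ such that
\begin{align*}
\left\| \Gamma_W^{(n)}(v) - \Gamma_W^{(n-1)}(v) \right\|_{L^h} \leq C \rho^n \quad \textrm{for all } n \geq 1 \textrm{ and } |v| \leq n.
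\end{align*}
\end{lemma}

We use the inequality of von Bahr and Esseen \cite{BE65}: for $1 < h \leq 2$ and independent, mean zero $Y_1, \ldots, Y_k \in L^h$,
\begin{align}\label{eq:BE}
\E \Big| \sum_i Y_i \Big|^h \leq 2 \sum_i \E |Y_i|^h.
\end{align}
To prove it, note that $g(x) = \operatorname{sgn}(x) |x|^{h-1}$ satisfies $|g(x+y) - g(x)| \leq 2|y|^{h-1}$. Integrating gives $|x+y|^h \leq |x|^h + h g(x) y + 2|y|^h$. Now add the $Y_i$ one at a time; the middle term has mean zero at each step.

\begin{proof}[Proof of Lemma \ref{lemma:rate}]
The function $\lambda_{\Gamma}(h) + \log \expect{W^h}$ vanishes at $h = 1$, and by regularity its right derivative there is negative. Fix $h \in (1,2]$ at which the function is negative. We have
\begin{align*}
\Gamma_W^{(n)}(v) - \Gamma_W^{(n-1)}(v) = \sum_{u \in \mt(v), \, |u| = n} \Gamma(u) X(u_p) (W(u) - 1).
\end{align*}
Given the weights of the first $n-1$ generations, the summands are independent with mean zero. By \eqref{eq:BE} the $h$-th absolute moment of the sum is at most
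\begin{align*}
2 \expect{|W-1|^h} \expect{W^h}^{n-1} \sum_{|u|=n} \Gamma(u)^h.
\end{align*}
This does not depend on $v$, and it decays exponentially by the choice of $h$.
\end{proof}

\section{The Cascade Process \label{sec:process}}

\subsection{Dynamic Weights}

The following is in force for the rest of the paper.

\begin{assumption}\label{assumption:basic}
The process $W_t$ and the measure $\Gamma$ satisfy the hypotheses of the Main Results, and the processes $t \mapsto W_t(v)$, $v \in \mt$, are independent copies of $t \mapsto W_t$.
\end{assumption}

Let $\mathcal{W}_t := \sigma(W_s(v) : s \leq t, v \in \mt)$ and $W_{t,t+s} := W_{t+s}/W_t$. Write $X_t$ and $X_{t,t+s}$ for the densities formed from $W_t$ and $W_{t,t+s}$. The variables $W_{t,t+s}(v)$ are i.i.d., have mean one, and are independent of $\mathcal{W}_t$. Since $X_{t+s} = X_t X_{t,t+s}$, each $X_t(v)$ is a $\mathcal{W}_t$-martingale, and hence so is each $\Gamma_t^{(n)}(v)$.

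Statements about all times require a regular version of the weights, a convention that is implicit in the use of Doob's inequality in \cite{AR14}. We take the paths of $W_t$ to be right-continuous outside a fixed countable set $D$. Every martingale has such a version. We may assume that $D$ is dense in $[0,T]$ and contains $T$, so that the suprema and infima over $t$ below can be taken over $D$.

\subsection{Construction and Basic Properties}

\begin{theorem}\label{theorem:existence}
There are $r \in (0,1)$ and an integrable random variable $K$ such that, almost surely, $\Gamma_t = \lim_n \Gamma_t^{(n)}$ exists for all $t \in [0,T]$ and
\begin{align}\label{eq:rate}
\sup_{0 \leq t \leq T} \| \Gamma_t - \Gamma_t^{(n)} \| \leq K r^n \quad \textrm{for all } n \geq 0.
\end{align}
\end{theorem}

\begin{proof}
Let $\Delta_t^n := \Gamma_t^{(n)} - \Gamma_t^{(n-1)}$. Its density with respect to $\Gamma$ is constant on $\partial \mt(v)$ when $|v| = n$, so $\sum_{|v|=k} |\Delta_t^n(v)|$ has the same value for all $k \geq n$. The generations beyond $n$ together therefore contribute as much to the norm as generation $n$ does, and
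\begin{align*}
\| \Delta_t^n \| \leq 2 \sum_{|v| \leq n} 2^{-|v|} |\Delta_t^n(v)|.
\end{align*}
For $|v| \leq n$, Doob's $L^h$ inequality and Lemma \ref{lemma:rate} with $W = W_T$ give
\begin{align*}
\E \sup_t |\Delta_t^n(v)| \leq \frac{h}{h-1} \| \Delta_T^n(v) \|_{L^h} \leq C \rho^n.
\end{align*}
Hence $\E \sup_t \| \Delta_t^n \| \leq C (n+1) \rho^n$. For $r \in (\rho, 1)$ the variable
\begin{align*}
K := \sum_{n \geq 1} r^{-n} \sup_t \| \Delta_t^n \|
\end{align*}
is thus integrable, and $\sum_{m > n} \sup_t \| \Delta_t^m \| \leq K r^n$.
\end{proof}

The next corollary completes the proof of parts (i), (iii) and (iv).

\begin{corollary}\label{corollary:basic}
For every $v \in \mt$:
\begin{enumerate}[(a)]
\item $\Gamma_t(v)$ is a martingale for $\mathcal{W}_t$ and for $\sigma(\Gamma_s : s \leq t)$;
\item if the weights are continuous, then $t \mapsto \Gamma_t(v)$ is almost surely continuous;
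\item if $\Gamma(v) > 0$, then $\inf_t \Gamma_t(v) > 0$ almost surely.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:rate}, $\Gamma_t^{(n)}(v) \to \Gamma_t(v)$ in $L^1$, and almost surely uniformly in $t$. The first convergence gives (a) for $\mathcal{W}_t$, and the tower property gives it for the smaller filtration. The second gives (b).

Changing finitely many weights multiplies all the densities $X_T(\xi_n)$ by factors bounded away from zero and infinity. So $\{\Gamma_T(v) > 0\}$ is a tail event, and it has probability one because $\expect{\Gamma_T(v)} = \Gamma(v) > 0$. Stop the martingale $\Gamma_t(v)$ when it first falls below $\epsilon$ along a finite subset of $D$, and let the subset increase to $D$. This gives
\begin{align*}
\expect{\Gamma_T(v) \, \mathbf{1} \{ \inf\nolimits_t \Gamma_t(v) < \epsilon \} } \leq \epsilon,
\end{align*}
and (c) follows as $\epsilon \downarrow 0$.
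\end{proof}

\subsection{The Markov Property}

Since $W_{t,t+s}$ is independent of $\mathcal{W}_t$, the following identity, which is part (ii), shows that $\Gamma_t$ is a Markov process.

\begin{theorem}\label{theorem:markov}
If $s, t \geq 0$ and $t + s \leq T$, then $\Gamma_{t+s} = \mathcal{C}(\Gamma_t; W_{t,t+s})$ almost surely.
\end{theorem}

\begin{proof}
Fix $v \in \mt$, and let $\mathcal{H}_n$ be generated by $\mathcal{W}_t$ and the variables $W_{t,t+s}(u)$ with $|u| \leq n$. For $m \geq n$, averaging out the remaining increments gives
\begin{align*}
\condexpect{\Gamma_{t+s}^{(m)}(v)}{\mathcal{H}_n} = \int_{\partial \mt(v)} X_{t,t+s}(\xi_n) \, d\Gamma_t^{(m)}(\xi).
\end{align*}
Let $m \to \infty$, using $L^1$ convergence on the left and almost sure weak convergence on the right. Then
\begin{align*}
\condexpect{\Gamma_{t+s}(v)}{\mathcal{H}_n} = \int_{\partial \mt(v)} X_{t,t+s}(\xi_n) \, d\Gamma_t(\xi).
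\end{align*}
The right side is the mass of $v$ under the level $n$ cascade of $\Gamma_t$ by $W_{t,t+s}$. Since $\Gamma_{t+s}(v)$ is measurable with respect to $\sigma(\bigcup_n \mathcal{H}_n)$, the left side converges to it almost surely by L\'evy's upward theorem. This holds simultaneously for the countably many $v$.
\end{proof}

\section{H\"older Continuity \label{sec:holder}}

We now let $\log W_t$ be Gaussian with variance $V(t)$. Independence of the increments and $\expect{W_t} = 1$ imply that $V$ is non-decreasing and that $\log W_t$ has the finite-dimensional distributions of
\begin{align}\label{eq:clock}
B_{V(t)} - V(t)/2,
\end{align}
where $B$ is a standard Brownian motion. Like the paths of $W_t$, the function $V$ is right-continuous outside $D$, because convergence of Gaussian variables implies convergence of their variances.

\begin{definition}
For probability measures $\mu$ and $\nu$ on $\partial \mt$, the \textit{Wasserstein distance} $d_W(\mu, \nu)$ is the infimum of $\expect{d(\xi, \eta)}$ over pairs of random rays $\xi$ and $\eta$ with laws $\mu$ and $\nu$.
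\end{definition}

\begin{theorem}\label{theorem:holder}
For every $\alpha \in (0,1/2)$ there is an almost surely finite $C$ such that, for all $s, t \in [0,T]$, both $\| \Gamma_t - \Gamma_s \|$ and $d_W(\tilde{\Gamma}_s, \tilde{\Gamma}_t)$ are at most $C |V(t) - V(s)|^{\alpha}$.
\end{theorem}

The two distances are closely related. In fact $d_W(\mu, \nu) = \frac12 \| \mu - \nu \|$ for probability measures \cite[Lemma 3.1]{K15}, but the following is all we need.

\begin{lemma}\label{lemma:wasserstein}
For probability measures $\mu, \nu$ on $\partial \mt$ and every $v \in \mt$,
\begin{align*}
2^{-|v|} |\mu(v) - \nu(v)| \leq d_W(\mu, \nu) \leq 2 \| \mu - \nu \|.
\end{align*}
\end{lemma}

\begin{proof}
By Kantorovich-Rubinstein duality \cite[Theorem 1.14]{V03}, $d_W(\mu, \nu)$ is the supremum of $\int f \, d(\mu - \nu)$ over $1$-Lipschitz $f$. Taking $f = \pm 2^{-|v|} \mathbf{1}_{\partial \mt(v)}$ gives the lower bound. For any $1$-Lipschitz $f$, let $f(u)$ be its value on the leftmost ray through $u$. Then $|f(u) - f(u_p)| \leq 2^{1-|u|}$ and
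\begin{align*}
f = f(\rt) + \sum_{u \neq \rt} \left( f(u) - f(u_p) \right) \mathbf{1}_{\partial \mt(u)}.
\end{align*}
Integrating against $\mu - \nu$ gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:holder}]
Fix $\beta \in (\alpha, 1/2)$ and put $\kappa := r^{\alpha - \beta} > 1$, with $r$ from Theorem \ref{theorem:existence}. Write $\tau := |V(t) - V(s)|$. In this proof $C$ is random and almost surely finite, and does not depend on $s$, $t$, $n$, or the vertex or ray considered.

Let $H(v)$ be the smallest constant such that
\begin{align*}
|\log W_t(v) - \log W_s(v)| \leq H(v) \, \tau^{\beta}
\end{align*}
for all $s, t \in D$, and hence for all $s, t \in [0,T]$. The $\beta$-H\"older constant of Brownian motion on a compact interval has moments of all orders \cite[Ch.~I, Theorem 2.1]{RV99}, so by \eqref{eq:clock} the same is true of $H(v)$. If $q$ is so large that $\kappa^q > 2$, then
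\begin{align*}
\E \sum_{v \in \mt} \left( \kappa^{-|v|} H(v) \right)^q = \expect{H(\rt)^q} \sum_{n \geq 0} \left( 2 \kappa^{-q} \right)^n < \infty.
\end{align*}
Therefore $H(v) \leq C \kappa^{|v|}$ for all $v$, and summing along a ray gives
\begin{align*}
|\log X_t(\xi_n) - \log X_s(\xi_n)| \leq C \kappa^n \tau^{\beta}.
\end{align*}
By \eqref{eq:tv} and the inequality $|x - y| \leq (x+y) |\log x - \log y|$,
\begin{align*}
\| \Gamma_t^{(n)} - \Gamma_s^{(n)} \| \leq 2 \int |X_t(\xi_n) - X_s(\xi_n)| \, d\Gamma(\xi) \leq C \kappa^n \tau^{\beta} \big( \Gamma_t^{(n)}(\rt) + \Gamma_s^{(n)}(\rt) \big).
\end{align*}
By \eqref{eq:rate} the masses on the right are at most $\Gamma(\rt) + 2K$. A second use of \eqref{eq:rate} now yields
\begin{align}\label{eq:balance}
\| \Gamma_t - \Gamma_s \| \leq C \left( r^n + \kappa^n \tau^{\beta} \right) \quad \textrm{for all } n \geq 0.
\end{align}
If $0 < \tau \leq 1$, choose $n$ with $r^{n+1} < \tau \leq r^n$. Then $r^n \leq \tau^{\alpha}/r$ and $\kappa^n \leq \tau^{\alpha - \beta}$, so $\| \Gamma_t - \Gamma_s \| \leq C \tau^{\alpha}$. The same bound holds for $\tau = 0$ by letting $n \to \infty$ in \eqref{eq:balance}, and for $\tau > 1$ because $\| \Gamma_t - \Gamma_s \| \leq 2K$.

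It remains to normalize. Since $\| \tilde{\Gamma}_s \| = 2$,
\begin{align*}
\| \tilde{\Gamma}_t - \tilde{\Gamma}_s \| = \frac{\| \Gamma_t - \Gamma_s + (\Gamma_s(\rt) - \Gamma_t(\rt)) \tilde{\Gamma}_s \|}{\Gamma_t(\rt)} \leq \frac{3 \| \Gamma_t - \Gamma_s \|}{\Gamma_t(\rt)}.
\end{align*}
The denominator is bounded away from zero by Corollary \ref{corollary:basic}(c), and Lemma \ref{lemma:wasserstein} finishes the proof.
\end{proof}

The next theorem shows that the exponent cannot be improved, and completes part (v).

\begin{theorem}\label{theorem:not_holder}
Let $[a,b] \subset [0,T]$ with $V(a) < V(b)$, and let $\alpha > 1/2$. Almost surely $\tilde{\Gamma}_t$ is not $\alpha$-H\"older on $[a,b]$ in the Wasserstein distance. If $V(t) = t$, this also holds for $\alpha = 1/2$.
\end{theorem}

\begin{proof}
A point mass is not $W_T$-regular, since its pressure vanishes and $\expect{W_T \log W_T} \geq 0$. Hence some generation contains distinct vertices $v$ and $w$ of positive $\Gamma$-mass. Set
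\begin{align*}
L_t := \log \tilde{\Gamma}_t(v) - \log \tilde{\Gamma}_t(w) = \log \Gamma_t(v) - \log \Gamma_t(w).
\end{align*}
By Corollary \ref{corollary:basic}(c) and \eqref{eq:rate}, both $\tilde{\Gamma}_t(v)$ and $\tilde{\Gamma}_t(w)$ are almost surely bounded away from zero. So by Lemma \ref{lemma:wasserstein}, if $\tilde{\Gamma}_t$ is $\alpha$-H\"older on $[a,b]$ then so is $L_t$. It is enough to show, for each integer $M$, that the event
\begin{align*}
A_M := \left\{ |L_t - L_s| \leq M |t-s|^{\alpha} \textrm{ for all } s, t \in [a,b] \right\}
\end{align*}
is null.

The weight $W_t(v)$ enters $\Gamma_t(v)$ only as an overall factor, and does not enter $\Gamma_t(w)$. Thus $L_t - \log W_t(v)$ is a function of the weights at vertices other than $v$. Divide $[a,b]$ into $m$ intervals of length $\ell = (b-a)/m$, and let $V_1, \ldots, V_m$ be the increments of $V$ over them. Given the weight processes at all vertices other than $v$, the corresponding increments of $L$ are independent Gaussians with variances $V_j$. Among intervals of a given length, a Gaussian law gives the most mass to the one centered at its mean. Therefore, with $Z$ standard normal,
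\begin{align}\label{eq:small_ball}
\P(A_M) \leq \prod_{j=1}^m \P \left( V_j^{1/2} |Z| \leq M \ell^{\alpha} \right).
\end{align}
Some $V_j$ is at least $(V(b) - V(a))/m$, and its factor is $O(m^{1/2 - \alpha})$. This tends to zero as $m \to \infty$ if $\alpha > 1/2$. If $V(t) = t$ and $\alpha = 1/2$, the product equals $\P(|Z| \leq M)^m$, which also tends to zero.
\end{proof}

The assertions in (v) about all exponents or all intervals at once follow by applying these two theorems to rational exponents and to intervals with rational endpoints.

\begin{remark}\label{remark:clock}
The variance cannot be left out of (v). If $V \equiv 0$ the process is constant. If $V$ has a jump, then $\max_j V_j$ stays bounded below in \eqref{eq:small_ball} for $[a,b] = [0,T]$, and $\tilde{\Gamma}_t$ is not H\"older in $t$ for any positive exponent.
\end{remark}

\end{document}
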